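\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cF}{{\cal F}}
\newcommand{\bS}{{\bf S}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Relaxation spectrum and free-energy Hessian\\ of the Hopfield model up to extensive storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Glauber dynamics of the Hopfield model with $N$ spins and $p=\alpha N$ patterns, for all $p$ up to a small multiple of $N$. We prove that every non marginal stationary point of the mean-field free-energy, stable or not, carries a family of relaxation rates generated by the absolute values of its Hessian eigenvalues, and we find all the multiplicities. The error vanishes whenever $\alpha\to0$. In the retrieval states the $p$ collective rates are located one by one. In the paramagnetic phase we compute their correction of order $\alpha$. It is not zero, so the condition $p=o(N)$ is optimal.
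\end{abstract}

How much of the relaxation of a disordered magnet can be read from its static free-energy? For the Hopfield model \cite{hop,ags} with a fixed number $p$ of patterns, Biroli and Monasson \cite{bm} found that the finite relaxation rates form one family per stationary point, built from the Hessian at that point. Their derivation is a formal spin-wave expansion in $2^p$ blocks of equivalent sites. It has no error bounds, and it requires large blocks, which do not exist beyond $p\sim\log_2N$. In fixed dimension, harmonic approximations of this kind are rigorous for Schr\"odinger and difference operators \cite{simon,kr}, and exponentially long times are well understood \cite{begk,shk}. For mean-field couplings of large rank, the spectral results known to us are one-sided bounds \cite{ekz,wang,gsz,oai}. The sharpest for our purpose is due to Guo, Spielman and Zhang \cite{gsz}: with couplings $J_{ij}$ (temperature included) and unit update rate per spin, the gap is at least one minus the largest eigenvalue of the matrix $(\tanh J_{ij})$. At low load this bound is void below the critical temperature, and it does not locate the higher eigenvalues.

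This letter proves the correspondence of \cite{bm}, with multiplicities, for every $p=o(N)$, and shows that it persists with a small error at small extensive load. For the retrieval states the accuracy is sufficient to resolve the interior of the slowest band. For the paramagnet we obtain the first correction in $p/N$, which lies strictly above the bound of \cite{gsz}.

We use no blocks. The generator is factorized exactly into single-site lowering operators, whose commutation relations are controlled independently of the dimension. The idea of commuting a gradient with the generator in high dimension comes from Helffer and Sj\"ostrand \cite{hs}, see also \cite{mm}. Its discrete form underlies the gap estimates of \cite{bcdp} and, through a two-spin expansion close to ours, of \cite{wang}. Quasi-particle bands of lattice Glauber dynamics at high temperature go back to Minlos \cite{minlos}. Our localization step combines the weights of Agmon \cite{agmon} with a conditional-mean identity of the type used by Chatterjee \cite{chat}.

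The model has $N$ spins $S_i=\pm1$. The components of the $p$ patterns at site $i$ form a vector $\xi_i\in\{\pm1\}^p$. The energy is $-N|m|^2/2$, where $m=\av{\xi S}$ and $\av{\cdot}$ is the average over sites. The mean-field free-energy and its Hessian are
\begin{equation}
f(m)=\frac{|m|^2}{2}-\frac1\beta\av{\ln2\cosh(\beta\xi\cdot m)},\quad
\nabla^2f=1-\beta Q(m),\quad Q(m)=\av{\xi\xi^T\cosh^{-2}(\beta\xi\cdot m)} .
\end{equation}
We put $\alpha=p/N$ and $\eps=(\sqrt p+\ln N)/\sqrt N$. Our only assumption on the patterns is that, for some constant $K$, all unit vectors $u$ and all non empty sets $I$ of sites,
\begin{equation}\label{pat}
\sum_{i\in I}(\xi_i\cdot u)^2\le K\Big(p+|I|\ln\frac{eN}{|I|}\Big),\qquad \av{(\xi\cdot u)^2}\ge\frac1K .
\end{equation}
At fixed $p$ this only says that $\av{\xi\xi^T}$ has a bounded inverse. For small $\eps$, independent unbiased patterns satisfy (\ref{pat}) with a universal $K$, together with $\av{\xi\xi^T}=1+O(\eps)$, with probability tending to one. Indeed, the singular values of an $n\times p$ matrix of independent signs lie within $C(\sqrt p+s)$ of $\sqrt n$ with probability at least $1-2e^{-s^2}$ \cite[Thm.~4.6.1]{ver}. It suffices to take $s^2=4n\ln(eN/n)$ with a union bound over the sets of size $n$, and then $n=N$, $s=\ln N$.

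In the Glauber dynamics, spin $i$ flips at rate $(1-S_it_i)/2$, where $t_i=\tanh h_i$ and $h_i=\beta\xi_i\cdot m-\beta\alpha S_i$. The field $h_i$ does not depend on $S_i$. After conjugation by the square root of the Gibbs weight, the relaxation rates are the eigenvalues of the symmetric operator
\begin{equation}\label{gen}
\cL=\sum_{i=1}^Nn_i,\qquad n_i=\tfrac12(1-\rho_i\sigma^x_i-t_iS_i),\qquad \rho_i=1/\cosh h_i ,
\end{equation}
where $\sigma_i^x$ flips spin $i$. We look at the rates below an arbitrary fixed level $E$. If $m^*$ is a stationary point of $f$ with Hessian eigenvalues $\lambda_1\le\dots\le\lambda_p$, its \emph{family} is the list
\begin{equation}\label{fam}
E_0+\sum_{j=1}^p\nu_j|\lambda_j|+\ell,\qquad E_0=\sum_{\lambda_j<0}|\lambda_j| ,
\end{equation}
where the $\nu_j$ and $\ell\le E+1$ are non negative integers. These are the values found in \cite{bm} at fixed $p$. We count each choice of integers $d_\ell$ times, with
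\begin{equation}\label{mult}
\sum_\ell d_\ell\,y^\ell=(1+y)^N(1-y)^p .
\end{equation}
Two increasing lists \emph{agree within $\eta$} if their $j$th entries differ by at most $\eta$ whenever one of the two is at most $E$.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix $\beta,K,E>0$ and $0<\kappa\le1$. There are constants $r,\eps_0,C,C_1>0$ such that the following holds under (\ref{pat}) when $\eps\le\eps_0$. Call a stationary point regular if all $|\lambda_j|\ge\kappa$.}

\emph{(i) For each regular point $m^*$, the rates of the dynamics absorbed on leaving the ball $|m-m^*|\le r$ agree with the family of $m^*$ within $C\eps$.}

\emph{(ii) For any collection of regular points, the entries below $E$ of all their families can be matched injectively, within $C\eps$, to eigenvalues of the full operator $\cL$. If $|\nabla f(m)|>C_1\eps$ for all configurations outside their balls, the spectrum of $\cL$ agrees with the union of these families within $C\eps$.}

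\medskip\noindent\textbf{Theorem 2.} \emph{Suppose moreover that all the $\lambda_j$ lie within $K'\eps$ of some $\bar\lambda\in[\kappa,1-\kappa]$, and let the constants depend on $K'$. The rates $\gamma_0\le\gamma_1\le\dots$ of the absorbed dynamics satisfy $\gamma_0=O(N^{-10})$ and}
\begin{equation}\label{fine}
\gamma_j=\lambda_j+O(\eps^2),\qquad j=1,\dots,p .
\end{equation}
\emph{If $m^*=0$ and $\bar\lambda=1-\beta$, then for both the absorbed and the full dynamics}
\begin{equation}\label{para}
\gamma_j=\lambda_j+\alpha\beta+\frac{\alpha\beta^3}{1-\beta}+O(\eps^3),\qquad j=1,\dots,p .
\end{equation}

In the proofs, $C$ and the constants in $O(\cdot)$ depend only on the fixed parameters, and $\eps$ is small. Vectors carry the Euclidean norm and matrices the operator norm.

We begin with a static estimate. Let $\Xi$ be the $N\times p$ matrix with rows $\xi_i/\sqrt N$, so that $\|\Xi\|^2\le2K$. For a unit vector $u$, any $w$, and $s=1,2$,
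\begin{equation}\label{cont}
\av{(\xi\cdot u)^2\min(1,|\xi\cdot w|)^s}\le C(\alpha+|w|^s).
\end{equation}
To see this, let $n_0\ge0$ be the largest $n\le N$ with $n\ln(eN/n)\le p$. By (\ref{pat}), the $n_0$ sites with largest $|\xi_i\cdot u|$ and the $n_0$ sites with largest $|\xi_i\cdot w|$ contribute at most $4K\alpha$. For $n>n_0$ the $n$th largest value of $(\xi_i\cdot u)^2$ is at most $2K\ln(eN/n)$, so the sum of $(\xi_i\cdot u)^4$ over the remaining sites is at most $CN$. The same is true for $w/|w|$, and H\"older's inequality gives (\ref{cont}). In particular $\|Q(m)-Q(m')\|\le C(\alpha+|m-m'|)$.

Fix a regular point $m^*$ and put $Q=Q(m^*)$. Stationarity gives $|m^*|\le C$. By (\ref{cont}) with $w=m^*/T$ and $T$ a large constant, the sites with $|\xi_i\cdot m^*|>T$ carry at most half of $\av{(\xi\cdot u)^2}$. Hence $Q\ge1/C$.

We shall need to deform the model while keeping $m^*$ stationary. Put $h_i^*=\beta\xi_i\cdot m^*$ and define $t_i^*,\rho_i^*$ accordingly. For a symmetric $p\times p$ matrix $0\le B\le2\beta$, consider the weight $\exp[\frac N2(m-m^*)\cdot B(m-m^*)+\sum_ih_i^*S_i]$. The Hopfield model is $B=\beta$. The generator is still (\ref{gen}), with couplings and fields
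\begin{equation}
J=\Xi B\Xi^T-{\rm diag}(D_i),\qquad h_i=h_i^*+\xi_i\cdot B(m-m^*)-D_iS_i,\qquad D_i=\xi_i\cdot B\xi_i/N .
\end{equation}
The quantities $|J_{ij}|$, $D_i$ and $\sum_jJ_{ij}^2$ are all $O(\alpha)$. The gradient of $f$ is replaced by the Lipschitz map $\Phi(m)=m-\av{\xi\tanh(h^*+\xi\cdot B(m-m^*))}$. We take $B$ commuting with $Q$ and such that the eigenvalues of $1-QB$, still called $\lambda_j$, obey $|\lambda_j|\ge\kappa$. By (\ref{cont}) the Jacobian of $\Phi$ is $1-QB+O(\alpha+|m-m^*|)$. We choose $r$ so that this error is at most $\kappa/2$ up to distance $3r$. Then
\begin{equation}\label{drift}
|\Phi(m)|\ge\tfrac\kappa2|m-m^*|\qquad\hbox{for }|m-m^*|\le3r .
\end{equation}

In site space the role of the Hessian is played by the $N\times N$ matrices $A(\bS)=1-\rho J\rho$ and $A=1-\rho^*\Xi B\Xi^T\rho^*$, where $\rho={\rm diag}(\rho_i)$. The eigenvalues of $A$ are the $\lambda_j$ on the range $U$ of $\rho^*\Xi$, and $1$ on $U^\perp$. Let $\Theta_U$ be the projector on $U$. Using (\ref{cont}) with $s=2$ to bound $(\rho-\rho^*)\Xi$, and $Q\ge1/C$, we get
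\begin{equation}\label{AA}
\|A(\bS)-A\|\le C(\sqrt\alpha+|m-m^*|),\qquad (\Theta_U)_{ii}=\rho_i^{*2}\,\xi_i\cdot Q^{-1}\xi_i/N\le C\alpha .
\end{equation}

The generator factorizes as follows. For one spin in a field $h$, let $|0\rangle=(\sqrt{1+t},\sqrt{1-t})/\sqrt2$, $|1\rangle=(\sqrt{1-t},-\sqrt{1+t})/\sqrt2$ and $a(h)=|0\rangle\langle1|$. With $n=a^\dagger a$ and $z=1-2n$,
\begin{equation}\label{one}
a^2=0,\quad[a,a^\dagger]=z,\quad S=tz+\rho(a+a^\dagger),\quad[a,S]=\rho z-2ta,\quad\frac{da}{dh}=-\frac\rho2z .
\end{equation}
Each derivative of $a(h)$ is bounded uniformly in $h$. Let $a_i$ be $a(h_i)$ acting on spin $i$. Then $n_i=a_i^\dagger a_i$, that is $\cL=a^\dagger a$, where $a$ now denotes the column $(a_i)$. For a column of vectors $F=(F_i)$ we write $aF=(a_jF_i)_{ij}$ and $\|F\|_1^2=\|F\|^2+\|aF\|^2$.

The first step is to localize the slow modes. Let $\Pi$ be an orthogonal projector of rank $q\ge1$ with $B=\Pi B\Pi$, and put $\Psi=\sqrt N\,\Pi\Phi(m)$. Let $V(\bS)\in[0,\infty]$ be any potential, infinite values meaning absorption, and let $E_1$ be a constant. We claim that every unit vector $\psi$ in the spectral subspace $\cL+V\le E_1$ satisfies
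\begin{equation}\label{agm}
\|e^{|\Psi|}\psi\|\le e^{C\sqrt q}.
\end{equation}
Put $b_i=|\Pi\xi_i|/\sqrt N\le1$. Then $\sum b_i^2\le Cq$, $D_i\le Cb_i^2$, and flipping $S_i$ changes $\Psi$ by at most $Cb_i$. Let $g_i$ be the value of $\xi_i\cdot\Psi/\sqrt N$ with $S_i$ set to $+1$; this replacement costs $O(b_i^2)$. The definition of $\Psi$ gives
\[
|\Psi|^2\le\sum_ig_i(S_i-t_i)+Cq+C\sqrt q\,|\Psi|,\qquad\sum_ig_i^2\le C(|\Psi|^2+q).
\]
Since $g_i$ commutes with $a_i$, (\ref{one}) yields $|\langle\psi,g_i(S_i-t_i)\psi\rangle|\le4\|g_i\psi\|\|a_i\psi\|$. By Cauchy--Schwarz, every vector therefore obeys
\begin{equation}\label{stein}
\|\,|\Psi|\psi\|^2\le C\langle\psi,(\cL+q)\psi\rangle .
\end{equation}
Now let $w=e^{|\Psi|}$, and let $\psi$ maximize $M=\|w\psi\|$ among the unit vectors of the subspace. With $\bS^i$ the configuration flipped at $i$,
\[
\langle w\psi,\cL w\psi\rangle=\langle w^2\psi,\cL\psi\rangle+\tfrac14\sum_{\bS,i}\rho_i\,[w(\bS)-w(\bS^i)]^2\psi(\bS)\psi(\bS^i)\le(E_1+Cq)M^2 .
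\]
Here we used $V\ge0$, the fact that $(\cL+V)\psi$ lies in the subspace, and $[w(\bS)-w(\bS^i)]^2\le Cb_i^2w(\bS)w(\bS^i)$. By (\ref{stein}) applied to $w\psi$, half of $M^2$ comes from the region $|\Psi|^2\le Cq$. This proves (\ref{agm}).

With $\Pi=1$ and $C_1$ large, the part of $\psi$ where $|\Phi|>C_1\eps$ has norm at most $N^{-C_1}$. We call \emph{negligible} a quantity which is below any prescribed inverse power of $N$ once $C_1$ is large enough. Polynomial factors and square roots preserve this property.

It is convenient to replace absorption by a bounded potential. Let $\chi$ be the indicator of $|m-m^*|>r$ and $\cH=\cL+(E_1+1)\chi$. Let $P_e$ project on $\cH\le e$, and let $\cK$ be the range of $P=P_{E_1}$. By (\ref{drift}), vectors of $\cK$ are negligible on the shell $2C_1\eps/\kappa<|m-m^*|\le3r$, so $[\cL,\chi]P$ is negligible. If the unit vector $\psi\in\cK$ maximizes $M=\|\chi\psi\|$, then
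\[
(E_1+1)M^2\le\langle\chi\psi,\cH\chi\psi\rangle\le E_1M^2+M\,\|[\cL,\chi]P\| ,
\]
so $M$ is negligible too. Thus \emph{the vectors of $\cK$ are negligible outside $|m-m^*|\le C\eps$}. By truncation and the min--max principle, the eigenvalues of $\cH$ below $E_1$ are those of the absorbed dynamics up to negligible errors.

The second step is to compute the commutators. Take $i\ne j$ and freeze the other spins, so that $h_i=h_i^0+J_{ij}S_j$ and $h_j=h_j^0+J_{ij}S_i$. Expanding to first order with (\ref{one}) gives, uniformly in the fields,
\[
[a_i,a_j^\dagger]=J_{ij}\big(-\rho_i\rho_jz_iz_j+\rho_it_jz_ia_j^\dagger+\rho_jt_iz_ja_i\big)+O(J_{ij}^2).
\]
This has the form $-J_{ij}\rho_i\rho_j+J_{ij}(a_j^\dagger X_{ij}+Y_{ij}a_i)+O(J_{ij}^2)$ with bounded $X_{ij},Y_{ij}$. Because $\sum_jJ_{ij}^2\le C\alpha$, we have $\sum_{ij}|J_{ij}|\|a_jG_i\|\|F_j\|\le C\sqrt\alpha\|aG\|\|F\|$ and $\sum_{ij}J_{ij}^2\|G_i\|\|F_j\|\le C\alpha\|G\|\|F\|$. Adding the terms $i=j$, we obtain
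\begin{equation}\label{c1}
\sum_{ij}\langle G_i,[a_i,a_j^\dagger]F_j\rangle=\langle G,A(\bS)F\rangle-2\sum_i\langle a_iG_i,a_iF_i\rangle+O(\sqrt\alpha)\|G\|_1\|F\|_1 .
\end{equation}
In particular $\|a^\dagger F\|\le C\|F\|_1$.

Next, $[a_i,a_j]$ has norm $O(|J_{ij}|)$ and annihilates the square root of the two-spin Gibbs weight. This vector is a zero mode of $n_i+n_j$, whose other eigenvalues are at least $1-O(|J_{ij}|)$. Hence $\|[a_i,a_j]\psi\|^2\le CJ_{ij}^2(\|a_i\psi\|^2+\|a_j\psi\|^2)$, and
\begin{equation}\label{c2}
\sum_{ij}\|[a_i,a_j]\psi\|^2\le C\alpha\|a\psi\|^2 .
\end{equation}
Since $[a_i,\cL]=\sum_j([a_i,a_j^\dagger]a_j+a_j^\dagger[a_i,a_j])$ and $a_i^2=0$, these two estimates give
\begin{equation}\label{c3}
|\langle G,(a\cL-\cL a-A(\bS)a)\psi\rangle|\le C\sqrt\alpha\,\|G\|_1\|a\psi\|_1 .
\end{equation}
The choice $G=a\psi$ yields the Bochner formula
\begin{equation}\label{boch}
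\|\cL\psi\|^2=\|aa\psi\|^2+\langle a\psi,A(\bS)a\psi\rangle+O(\sqrt\alpha)\|a\psi\|_1^2 ,
\end{equation}
and therefore $\|a\psi\|_1\le C\|(1+\cH)\psi\|$ for every $\psi$.

We now show that $a$ and $a^\dagger$ change the energy by a bounded amount. We use an elementary fact. If $M_1Y-YM_2=Z$ with $\|M_2\|\le b$ and $M_1\ge b+g$, $g>0$, then $Y=\sum_{n\ge0}M_1^{-n-1}ZM_2^n$, so that
\begin{equation}\label{syl}
\|Y\|\le(1+b/g)\,\|M_1^{-1}Z\| .
\end{equation}
Put $X=a\cH-(\cH+A)a$. Localization, (\ref{AA}) and (\ref{c3}) show that $(1+\cH)^{-1}XP$ and $PX(1+\cH)^{-1}$ are $O(\eps)$. Apply (\ref{syl}) to the off-diagonal blocks of the equation defining $X$ and of its adjoint. With $\Lambda=\|A\|+1$ and $e\le E_1$, this gives
\begin{equation}\label{leak}
\|(1-P_{e+\Lambda})\,a\,P_e\|+\|(1-P_{e+\Lambda})\,a^\dagger P_e\|\le C\eps .
\end{equation}

We may thus work with the bounded column $\hat a=PaP$. Write $Y\approx Z$ if $\|P_e(Y-Z)P_e\|\le C\eps$ for $e=E_1-s\Lambda$, where the integer $s$ does not depend on $E_1$. These are operator norms between spaces $\cK\otimes(\R^N)^{\otimes n}$, so such a relation survives taking adjoints and adding spectator indices. By (\ref{leak}) it can be multiplied by $\hat a$ or $\hat a^\dagger$ at the price of increasing $s$ by one. The number of multiplications below depends only on $\beta,K,\kappa,E$. We fix $E_1$ so large that all the vectors we meet have energy below $E_1-s\Lambda$, up to $O(\eps)$. By (\ref{leak}) a factor $P$ can be inserted in the products of (\ref{c1}) and (\ref{c2}), and our estimates become
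\begin{equation}\label{rel}
\begin{gathered}
\hat a^\dagger\hat a\approx\cH,\qquad\hat a\cH\approx(\cH+A)\hat a,\qquad[\hat a_i,\hat a_j]\approx0,\qquad\hat a_i\hat a_i\approx0,\\
[\hat a_i,\hat a_j^\dagger]\approx A_{ij}-2\delta_{ij}\hat a_i^\dagger\hat a_i .
\end{gathered}
\end{equation}
The third and fourth relations concern columns indexed by $(i,j)$ and by $i$. The last one concerns a matrix acting on $\cK\otimes\R^N$. The second holds on the whole of $\cK$.

The third step deals with the unstable directions. Let $v$ run over $k$ orthonormal eigenvectors spanning the negative eigenspace of $A$, with eigenvalues $\lambda_v$. For a unit $\psi\in\cK$, equation (\ref{c1}) with $F=G=\psi\otimes v$ gives $\|\sum_iv_ia_i\psi\|^2\ge|\lambda_v|-C\eps\ge\kappa/2$. If $k>2(E+1)/\kappa$, both $\cH$ and the family lie above $E$ and there is nothing to prove. We therefore take $k$ bounded. Let $\Theta_+$ project on the positive eigenspace of $A$, and put $\omega=|A|$ and $\hat a_v=\sum_iv_i\hat a_i$. We exchange creation and annihilation along the $v$'s:
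\begin{equation}
c=\omega^{-1/2}\Big(\Theta_+\hat a+\sum_vv\,\hat a_v^\dagger\Big).
\end{equation}

Let $\Delta$ extract the diagonal of a tensor with two indices. By (\ref{AA}), $\Delta$ has norm $O(\sqrt\alpha)$ on tensors having one of these indices in $U$. The last term of (\ref{rel}) has matrix elements $-2\langle\Delta\hat aG,\Delta\hat aF\rangle$, so it can be dropped when $F$ or $G$ takes values in $U$. Moreover $c-\hat a$ and $\omega^{-1/2}-1$ take values in $U$, so they affect neither this term nor the fourth relation. Contracting (\ref{rel}) with $v\in U$ gives
\[
[\hat a_i,\hat a_v]\approx0,\qquad[\hat a_i,\hat a_v^\dagger]\approx\lambda_vv_i,\qquad\hat a_v^\dagger\cH\approx(\cH+|\lambda_v|)\hat a_v^\dagger ,
\]
and in particular $\hat a_v^\dagger\hat a_v\approx\hat a_v\hat a_v^\dagger+|\lambda_v|$. Using these relations, their adjoints and $\Theta_+v=0$, we find block by block
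\begin{equation}\label{ccr}
\begin{gathered}
c^\dagger\omega c\approx\cH',\qquad c\cH'\approx(\cH'+\omega)c,\qquad[c_i,c_j]\approx0,\qquad c_ic_i\approx0,\\
[c_i,c_j^\dagger]\approx\delta_{ij}(1-2c_i^\dagger c_i),
\end{gathered}
\end{equation}
where $\cH'=\cH-E_0$. These are the relations of hard-core bosons with frequencies $\omega\ge\kappa$.

The fourth step is to show that (\ref{ccr}) determines the spectrum. The first relation gives $\cH'\ge-C\eps$. By the second one and (\ref{syl}), $c$ maps the subspace $\cH'\le e$ into $\cH'\le e-\kappa/2$, up to $O(\eps)$. Let $P_\circ$ project on the \emph{vacuum space} $\cK_\circ=\{\cH'\le\kappa/2\}$. Since $\cH'+\omega\ge\kappa-C\eps$, (\ref{syl}) gives $cP_\circ\approx0$, whence $\cH'P_\circ\approx0$. Therefore
\begin{equation}\label{gap}
\cH'\hbox{ has no eigenvalue in }(C\eps,\kappa/2].
\end{equation}

For $n\le n_1=\lceil2(E+2)/\kappa\rceil$ define $T_n:\cK\to\cK_\circ\otimes(\R^N)^{\otimes n}$ by
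\[
(T_n\psi)_{i_1\dots i_n}=(n!)^{-1/2}P_\circ\,c_{i_1}\cdots c_{i_n}\psi ,
\]
and let $T=\oplus_nT_n$. Let $\Omega$ be the sum of $\omega$ acting on each index. Let $\cF_n$ be the space of symmetric tensors which vanish when two indices coincide. By (\ref{ccr}), $T_n$ is within $O(\eps)$ of a map into $\cK_\circ\otimes\cF_n$, and
\begin{equation}\label{inter}
T\cH'\approx\Omega T .
\end{equation}

We claim that $T^\dagger T\approx1$ on $\cH'\le e$, for $e\le E+1$. This is clear for $e=\kappa/2$. Assume it at level $e-\kappa/2$, and take unit vectors $\psi,\psi'$ at level $e$. Since $T_nc=\sqrt{n+1}\,T_{n+1}$ is nearly symmetric, and is $O(\eps)$ on these vectors for $n=n_1$,
\[
\langle\psi',\cH'\psi\rangle\approx\langle c\psi',\omega c\psi\rangle\approx\sum_n\langle T_nc\psi',\omega T_nc\psi\rangle\approx\langle T\psi',\Omega T\psi\rangle\approx\langle T\psi',T\cH'\psi\rangle .
\]
The operator $\cH'$ has a bounded inverse on $\cK_\circ^\perp$, and $TP_\circ\approx T_0$. This proves the claim at level $e$.

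Conversely, $TT^\dagger\approx1$ on $\cK_\circ\otimes(\oplus_n\cF_n)$. For $G\in\cK_\circ\otimes\cF_n$ put $R_nG=\sum c^\dagger_{i_1}\cdots c^\dagger_{i_n}G_{i_1\dots i_n}$. We show by induction that, as a column in $i$,
\begin{equation}\label{lower}
c_iR_nG\approx nR_{n-1}G_{i\,\cdots}.
\end{equation}
For $n=0$ this is $cP_\circ\approx0$. For $n\ge1$ write $R_nG=\sum_jc_j^\dagger F_j$ with $F_j=R_{n-1}G_{j\,\cdots}$. By (\ref{ccr}),
\[
c_iR_nG\approx F_i-2c_i^\dagger c_iF_i+\sum_jc_j^\dagger c_iF_j .
\]
The induction hypothesis, with $j$ as a spectator, reads $c_iF_j\approx(n-1)R_{n-2}G_{ji\,\cdots}$. The right side vanishes for $i=j$, which removes the middle term, and it turns the last term into $(n-1)F_i$. This proves (\ref{lower}). Iterating it, and using $cP_\circ\approx0$ and its adjoint, we get $T_{n'}T_n^\dagger G\approx\delta_{nn'}G$.

It remains to count the states. On symmetric tensors of rank $n$, let $W$ be the sum of $\Delta^\dagger\Delta$ over all pairs of indices. It has integer eigenvalues and its kernel is $\cF_n$. Define $W'$ in the same way, after projecting both indices on $U^\perp$ in $\Delta$. By (\ref{AA}), $\|W-W'\|\le C\sqrt\alpha$, so the projector on $\cF_n'=\{W'\le1/2\}$ is within $C\sqrt\alpha$ of the projector on $\cF_n$. As $W'$ acts only on the indices lying in $U^\perp$,
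\[
\cF_n'=\bigoplus_{\ell\le n}{\rm Sym}^{n-\ell}(U)\otimes{\cal D}_\ell ,
\]
with subspaces ${\cal D}_\ell\subset{\rm Sym}^\ell(U^\perp)$ independent of $n$. The equalities $\dim\cF'_n=\dim\cF_n=\binom Nn$ force $\dim{\cal D}_\ell=d_\ell$, as given by (\ref{mult}). The space $\cF'=\oplus_n\cF_n'$ is exactly invariant under $\Omega$. Up to the level $E+1$, the eigenvalues of $E_0+\Omega$ on it are the family (\ref{fam}).

After projection on $\cK_\circ\otimes\cF'$, the maps $T$ and $T^\dagger$ carry the span of the first $j$ eigenvectors on either side to a $j$-dimensional trial space on the other. By (\ref{inter}) they change Rayleigh quotients by $O(\eps)$. The min--max principle shows that \emph{the spectrum of $\cH$ agrees within $C\eps$ with $\dim\cK_\circ$ copies of the family}.

The fifth step is to prove that $\dim\cK_\circ=1$. Let $\Pi$ be the spectral projector on $\beta Q>1$, of rank $k$, and consider
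\[
B_\tau=(1-\tau)\beta+2\tau Q^{-1}\Pi,\qquad0\le\tau\le1 .
\]
We have $0\le B_\tau\le2\beta$, and the eigenvalues of $1-QB_\tau$ are $(1-\tau)\lambda_j+\tau\,{\rm sign}\lambda_j$. All the above therefore holds uniformly in $\tau$. By (\ref{gap}) and the continuity of eigenvalues, $\dim\cK_\circ$ does not depend on $\tau$.

We compute it at $\tau=1$, where $BQB=2B$ and ${\rm tr}\,BQ=2k$. Let $\cL^0=\sum n_i^0$ be the generator of independent spins in the fields $h_i^*$. Its eigenvalues are $0,1,2,\dots$, and $0$ is simple. Put $x=\sqrt N\,\Pi(m-m^*)$ and $\eta_i=h_i-h_i^*=(\Xi Bx)_i-D_iS_i$. Then
\[
\sum_iD_i\le C,\qquad|\eta_i|\le C\sqrt\alpha\,(1+|x|),\qquad\sum_i\eta_i^2\le C(1+|x|)^2 .
\]
From (\ref{one}), $dn/dh=-\frac12(S-t)-tn$ and $\langle0|d^2n/dh^2|0\rangle=\rho^2/2$. Taylor's formula gives, in the sense of quadratic forms,
\[
n_i=n_i^0-\tfrac12\eta_i(S_i-t_i^*)+\tfrac14\rho_i^{*2}\eta_i^2+O(|\eta_i|n_i^0+|\eta_i|^3).
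\]
The sum over $i$ of the second term is $-\frac12x\cdot Bx+k-\frac12\sum D_it_i^*(S_i-t_i^*)$. The last sum is $O(\sqrt\alpha)(1+\cL^0)$ by (\ref{one}). The third term sums to $\frac12x\cdot Bx+O(\sqrt\alpha)(1+|x|)$. In the remainder we use $|\eta_i|\le\alpha^{1/4}+\alpha^{-3/4}\eta_i^4$. Altogether,
\begin{equation}\label{end}
\pm(\cL-\cL^0-k)\le C\alpha^{1/4}\big[\cL^0+(1+|x|)^4\big].
\end{equation}

Here $\Pi\Phi$ depends only on $\Pi m$, with a Jacobian within $1/2$ of $-\Pi$, so $|\Psi|\ge|x|/2$ in the ball. By (\ref{agm}) with $q=k$ and localization, $(1+|x|)^4$ has bounded expectation on $\cK$. (If $k=0$, then $x=0$.) So (\ref{end}) and min--max put the second eigenvalue of $\cH$ above $k+1-C\alpha^{1/4}$. On the other hand, (\ref{agm}) with $B=0$ shows that the ground state of $\cL^0$ has bounded moments of $x$ and is negligible outside the ball. Using it as a trial state puts the first eigenvalue below $k+C\alpha^{1/4}$. Since $E_0=k$ at $\tau=1$, we have $\dim\cK_\circ=1$. Part (i) of Theorem 1 is proved.

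For part (ii), (\ref{drift}) shows that regular points are more than $3r$ apart. The dynamics absorbed outside the union of their balls is thus a direct sum. By (\ref{agm}) its slow modes are negligible near the boundaries, so they span a subspace which is invariant under $\cL$ up to a negligible operator. Weyl's inequality gives the matching. Under the condition on $\nabla f$, (\ref{agm}) with $V=0$ shows that the slow modes of $\cL$ are negligible outside the balls. By min--max the two spectra then differ negligibly, which completes the proof of Theorem 1.

We turn to Theorem 2, with $B=\beta$ and $E=2$. Let $\phi$ be the normalized ground state of $\cH$, and write $\langle g\rangle=\langle\phi,g\phi\rangle$. We omit negligible terms from now on. Formula (\ref{boch}) gives $\gamma_0^2\ge(\kappa-C\eps)\gamma_0$, while $\gamma_0\le C\eps$ by Theorem 1. Hence $\gamma_0$ and $a\phi$ are negligible.

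Let $g(\bS)$ be bounded by a power of $N$, and let $\partial_ig$ be half the difference of its values at $S_i=+1$ and $S_i=-1$. Then (\ref{one}) and the gap given by Theorem 1 imply
\begin{equation}\label{poinc}
a_ig\phi=\rho_i(\partial_ig)\phi,\qquad\cH g\phi=\sum_i(S_i-t_i)(\partial_ig)\phi,\qquad{\rm Var}\,g\le C\sum_i\langle(\partial_ig)^2\rangle .
\end{equation}
In particular ${\rm Var}\,h_i\le C\alpha$. So $\langle t_i\rangle$ and $\langle\rho_i^2\rangle$ equal their values in the field $\beta\xi_i\cdot\langle m\rangle$, up to $O(\alpha)$. Since $\langle S_i\rangle=\langle t_i\rangle$, we get $|\nabla f(\langle m\rangle)|\le C\alpha$, and (\ref{drift}) gives $|\langle m\rangle-m^*|\le C\alpha$. By (\ref{cont}), the fluctuating matrix $\tilde Q=\Xi^T\rho^2\Xi$ obeys
\begin{equation}\label{Qt}
\langle\tilde Q\rangle=Q+O(\alpha),\qquad\langle\|\tilde Q-Q\|^2\rangle\le C\eps^2 .
\end{equation}

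For $u\in\R^p$ put $\zeta=\Xi u$ and take the trial state $\psi_u=\cH^{1/2}(\zeta\cdot\bS)\phi$. We have $\partial_jt_i=J_{ij}\rho_i^2+O(J_{ij}^2\theta_i)$ with $\theta_i=\min(1,|h_i|+\alpha)$, and $J=\beta\Xi\Xi^T-\beta\alpha$. For $|u|=1$ the discrete gradient of $\sum\zeta_i(S_i-t_i)$ is therefore $\Xi(1-\beta\tilde Q)u+O(\alpha)$, and (\ref{poinc}) gives
\begin{align}
\|\psi_u\|^2&=u\cdot\langle\tilde Q\rangle u,\label{m1}\\
\langle\psi_u,\cH\psi_u\rangle&=u\cdot\langle\tilde Q-\beta\tilde Q^2\rangle u+\alpha\beta\sum_i\zeta_i^2\langle\rho_i^4\rangle+O\big(\alpha\max_i\langle\theta_i\rangle\big),\label{m2}\\
\|\cH\psi_u-\psi_{(1-\beta Q)u}\|^2&\le C\alpha^2+C\langle\|\tilde Q-Q\|^2\rangle .\label{m3}
\end{align}

By Theorem 1, exactly $p$ eigenvalues of $\cH$ lie within $C\eps$ of $\bar\lambda$, and the others are at distance at least $\kappa/2$. Let $\psi_u^\perp$ be the component of $\psi_u$ outside this band. By (\ref{m3}), $(\cH-\bar\lambda)\psi_u^\perp$ and hence $\psi_u^\perp$ are $O(\eps)$, so $\psi_u^\perp$ contributes $O(\eps^2)$ to (\ref{m1}) and (\ref{m2}). As $\|\psi_u\|\ge1/C$, the trial space projects bijectively on the band. Thus $\gamma_1,\dots,\gamma_p$ are the min--max values of the ratio of (\ref{m2}) to (\ref{m1}), up to $O(\eps^2)$. By (\ref{Qt}) this ratio is $u\cdot(Q-\beta Q^2)u/(u\cdot Qu)+O(\eps^2)$, which proves (\ref{fine}).

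At $m^*=0$ we gain one order. There $Q=1+O(\eps)$ and $1-\rho_i^2\le\min(1,h_i^2)$, so (\ref{cont}) gives $\langle\|\tilde Q-Q\|^2\rangle\le C\eps^4$. By (\ref{m3}),
\[
(\cH-\bar\lambda)\psi_u^\perp=\psi^\perp_{(1-\beta Q-\bar\lambda)u}+O(\eps^2)=O(\eps^2),
\]
and the min--max values are now accurate to $O(\eps^4)$. By spin reversal symmetry, $(\zeta\cdot\bS)\phi$ is orthogonal to $\phi$. Since $\psi_u$ lies in the band up to $O(\eps)$, it follows that $\langle(\zeta\cdot\bS)^2\rangle=1/(1-\beta)+O(\eps)$. Taking $u=\xi_i/\sqrt p$, we find
\[
\langle h_i^2\rangle=\mu+O(\eps^3),\qquad\mu=\frac{\alpha\beta^2}{1-\beta}.
\]
The variance bound (\ref{poinc}) for $g=h_i^2$ gives $\langle h_i^4\rangle\le C\alpha^2$. Hence $\langle\tilde Q\rangle=(1-\mu)Q+O(\eps^3)$, $\langle\rho_i^4\rangle=1+O(\alpha)$ and $\langle\theta_i\rangle=O(\eps)$. The ratio of (\ref{m2}) to (\ref{m1}) becomes
\[
1+\alpha\beta-\beta(1-\mu)\frac{u\cdot Q^2u}{u\cdot Qu}+O(\eps^3),
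\]
whose min--max values are (\ref{para}). Finally $Q(m)\le Q(0)$, so $f$ is uniformly convex. The condition on $\nabla f$ in Theorem 1(ii) holds, and the full and absorbed rates differ negligibly. This proves Theorem 2.

Let us draw the consequences. At fixed $p$, suppose that the frequencies of the $2^p$ site types converge, that the limit of $\av{\xi\xi^T}$ is invertible, and that the limiting free-energy has no degenerate stationary point. Theorem 1(ii) then gives the whole finite spectrum, and the picture of \cite{bm} becomes a theorem.

For random patterns and $\beta>1$, let $m_\beta>0$ solve $m_\beta=\tanh\beta m_\beta$. At the point with overlap $m_\beta$ on one pattern and zero on the others, $\nabla f=O(\eps)$ and the Hessian is $1-\beta(1-m_\beta^2)\av{\xi\xi^T}$. By (\ref{cont}), $f$ is uniformly convex nearby and has a minimum at distance $O(\eps)$. Both theorems therefore apply to all $2p$ retrieval states at once, up to a small extensive load, with $\bar\lambda=1-\beta(1-m_\beta^2)$. For every $p=o(N)$ the error in (\ref{fine}) is much smaller than $\sqrt\alpha$, the scale on which the Hessian eigenvalues spread.

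For random patterns and $\beta<1$, the largest eigenvalue of $\av{\xi\xi^T}$ tends to $(1+\sqrt\alpha)^2$ at fixed load \cite{ybk}. For small fixed $\alpha$, with probability tending to one, the spectral gap is thus
\begin{equation}
\gamma_1=1-\beta-2\beta\sqrt\alpha+\frac{\alpha\beta^3}{1-\beta}+O(\alpha^{3/2}).
\end{equation}
The bound of \cite{gsz} gives the first three terms, up to $O(\alpha^2)$, and misses the fourth. When $1\ll p\ll N$, the spectrum of $(\av{\xi\xi^T}-1)/\sqrt\alpha$ follows the semicircle law on $[-2,2]$ \cite{by}. By (\ref{fine}), so do the rescaled rates $(1-\beta-\gamma_j)/(\beta\sqrt\alpha)$.

Equation (\ref{para}) also shows that the rates cease to equal the Hessian eigenvalues at any small positive load. Passing to the Thouless--Anderson--Palmer free-energy \cite{tap} does not restore the equality. Its Hessian at the origin has eigenvalues $\lambda_j+\alpha\beta/(1-\beta)$ in the pattern directions, and these exceed the rates by $\alpha\beta^2+O(\eps^3)$.

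Our results leave out marginal stationary points, and they do not resolve the rates which vanish with $N$. Below the critical temperature and for growing $p$, they show that each regular point contributes exactly its family. They do not exclude further slow modes from other regions where $\nabla f$ is small, and (\ref{agm}) shows that such regions are the only other possible source.

\begin{thebibliography}{99}
\bibitem{hop} J.~J. Hopfield, Proc. Natl. Acad. Sci. USA {\bf 79}, 2554 (1982).
\bibitem{ags} D.~J. Amit, H. Gutfreund and H. Sompolinsky, Phys. Rev. A {\bf 32}, 1007 (1985).
\bibitem{bm} G. Biroli and R. Monasson, J. Phys. A {\bf 31}, L391 (1998).
\bibitem{simon} B. Simon, Ann. Inst. H. Poincar\'e A {\bf 38}, 295 (1983).
\bibitem{kr} M. Klein and E. Rosenberger, J. Funct. Anal. {\bf 257}, 3409 (2009).
\bibitem{begk} A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, Commun. Math. Phys. {\bf 228}, 219 (2002).
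\bibitem{shk} M. Shkolnikov, arXiv:0903.3050.
\bibitem{ekz} R. Eldan, F. Koehler and O. Zeitouni, Probab. Theory Relat. Fields {\bf 182}, 1035 (2022).
\bibitem{wang} S. Wang, arXiv:2608.22159.
\bibitem{gsz} H. Guo, D.~A. Spielman and X. Zhang, arXiv:2610.18639, Theorem 3.
\bibitem{oai} OpenAI, \emph{A spectral gap throughout the high-temperature Sherrington--Kirkpatrick phase}, preprint (2026), github.com/openai/math.
\bibitem{hs} B. Helffer and J. Sj\"ostrand, J. Stat. Phys. {\bf 74}, 349 (1994).
\bibitem{mm} O. Matte and J.~S. M{\o}ller, J. Funct. Anal. {\bf 220}, 243 (2005).
\bibitem{bcdp} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, J. Funct. Anal. {\bf 232}, 222 (2006).
\bibitem{minlos} R.~A. Minlos, Markov Process. Relat. Fields {\bf 2}, 263 (1996).
\bibitem{agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
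\bibitem{chat} S. Chatterjee, Probab. Theory Relat. Fields {\bf 138}, 305 (2007).
\bibitem{ver} R. Vershynin, \emph{High-Dimensional Probability} (Cambridge University Press, 2018).
\bibitem{ybk} Y.~Q. Yin, Z.~D. Bai and P.~R. Krishnaiah, Probab. Theory Relat. Fields {\bf 78}, 509 (1988).
\bibitem{by} Z.~D. Bai and Y.~Q. Yin, Ann. Probab. {\bf 16}, 863 (1988).
\bibitem{tap} M. Shamir and H. Sompolinsky, Phys. Rev. E {\bf 61}, 1839 (2000).
\end{thebibliography}
\end{document}
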